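# Short proofs of Runde's theorems on injective preduals and σWC-virtual diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Runde proved that $C_0(G)$ is an injective Banach bimodule over the measure algebra $M(G)$ if and only if the locally compact group $G$ is finite. He deduced this from a theorem of Dales and Polyakov about $L^1(G)$. We prove both theorems at once from the definition of injectivity, by testing it on one explicit bounded function. We also simplify the proof of the other principal theorem of Runde's paper, that a dual Banach algebra is Connes-amenable if and only if it has a σWC-virtual diagonal.

## 1. Results and previous work

Runde's paper [9] has two principal theorems. The first gives a negative answer to Helemskii's question whether Connes-amenability forces the predual bimodule to be injective. We state it together with its $L^1$-version.

**Theorem A** (Runde [9, Theorem 2.5]; Dales–Polyakov [1, Theorem 3.8]). *Let $G$ be a locally compact group, and let $A=M(G)$ or $A=L^1(G)$. The following are equivalent:*

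1. *$C_0(G)$ is an injective Banach $A$-bimodule.*
2. *$C_0(G)$ is an injective left Banach $A$-module.*
3. *$G$ is finite.*

**Theorem B** (Runde [9, Theorem 4.8]). *A dual Banach algebra is Connes-amenable if and only if it has a σWC-virtual diagonal.*

The partial results on Fourier–Stieltjes algebras in [9] were superseded by Runde and Uygul [10] and are not treated here.

### Previous proofs

Runde proves Theorem A for $M(G)$ by reduction. He passes from bimodules to left modules by [3, Proposition VII.2.1]. He then transfers injectivity from $M(G)$ to $L^1(G)$, using [9, Lemma 2.4] and [1, Proposition 1.7]. Finally he quotes [1, Theorem 3.8], which contains the difficulty. Tabaldyev [11] had already obtained discrete counterexamples to Helemskii's question, and Daws [2] later treated weighted semigroup algebras.

To my knowledge, the earlier treatment of general groups rests on non-complementation theorems. The prototype is Phillips's theorem that $c_0$ is not complemented in $\ell^\infty$, which Lau and Losert [5] extended to $C_0(G)\subset L^\infty(G)$. (My account of [1] and [11] is based on recollection and on [2, 9].)

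The proof of Theorem B in [9] depends on the technical Lemma 4.9 there. That lemma introduces one-sided σWC-spaces and splits $A\hat\otimes A$ as a right module. The proof also reduces to unital modules and then repeats Johnson's virtual diagonal argument [4]. The later papers [2, 10] quote the theorem from [9].

### What is new

The statements are known. The contribution is in the proofs.

* **Theorem A.** Injectivity implies that module maps on complemented left ideals are multiplications. One ideal and one function then give a contradiction. There is no transfer between $M(G)$ and $L^1(G)$, no appeal to [1], no non-complementation theorem, and no structure theory of groups. Only basic facts about Haar measure and convolution are used.
* **Theorem B.** We encode a derivation in a bimodule map. The formal extension step that is already needed to *define* a σWC-virtual diagonal then proves the theorem. This removes the technical lemma and the approximation argument.

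Several ingredients are classical. Lemma 1 is the Banach version of the easy half of Baer's criterion. The function in Case 1 below is slowly oscillating in the sense of Higson (see [6]). Case 2 includes a direct proof of the familiar fact that a nondiscrete group has bounded measurable functions with no uniformly continuous representative. In Section 3 we use the usual extension module of a derivation, and the construction of a diagonal from Connes-amenability is that of Johnson and Runde.

## 2. Proof of Theorem A

### Definitions

Let $A$ be a Banach algebra, and let $A^\#$ be $A$ with an identity adjoined. For a left Banach $A$-module $E$, let $A$ act on $\mathcal B(A^\#,E)$ by $(a\cdot S)(b)=S(ba)$, and put $(\iota x)(b)=b\cdot x$ for $x\in E$. The module $E$ is *injective* if $\iota$ has a bounded left inverse $\rho$ that is a module map.

For a bimodule $E$ the definition is the same, using the bounded bilinear maps $S\colon A^\#\times A^\#\to E$, with
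$$
(a\cdot S)(b,c)=S(ba,c),\qquad (S\cdot a)(b,c)=S(b,ac),\qquad (\iota_2x)(b,c)=b\cdot x\cdot c .
$$
We write $\rho_2$ for a bounded bimodule left inverse of $\iota_2$.

The algebra $M(G)$ acts on the bounded Borel functions on $G$ by
$$
(a\cdot f)(t)=\int f(ts)\,da(s),\qquad (f\cdot a)(t)=\int f(st)\,da(s).
$$
On $C_0(G)$ these are the predual actions. The identity of $G$ is denoted by $e$.

### The formal implications

**(3) ⇒ (1).** If $G$ is finite, take
$$
\rho_2(S)=|G|^{-2}\sum_{s,t\in G}\delta_{s^{-1}}\cdot S(\delta_s,\delta_t)\cdot\delta_{t^{-1}} .
$$

**(1) ⇒ (2).** Take $\rho(S)=\rho_2\big((b,c)\mapsto S(b)\cdot c\big)$.

### The implication (2) ⇒ (3)

**Lemma 1.** *Let $E$ be an injective left Banach $A$-module, and let $I$ be a left ideal that is the range of a bounded linear projection $P$ on $A$. Then every bounded module map $T\colon I\to E$ has the form $Ta=a\cdot u$ for some $u\in E$.*

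*Proof.* Extend $P$ to $A^\#$ by sending the adjoined identity to $0$, and put $u=\rho(TP)$. For $a\in I$ and $b\in A^\#$ we have $TP(ba)=T(ba)=b\cdot Ta$. Thus $a\cdot(TP)=\iota(Ta)$, and applying $\rho$ gives $a\cdot u=Ta$. ∎

Assume (2). Apply the lemma to $Ta=a\cdot f$ and evaluate at $e$. This gives:

> **(∗)** If $I$ is a complemented left ideal of $A$, and $f$ is a bounded Borel function with $I\cdot f\subset C_0(G)$, then there is $u\in C_0(G)$ such that $\int f\,da=\int u\,da$ for all $a\in I$.

We show that (∗) fails whenever $G$ is infinite.

**Case 1: $G$ is infinite and discrete.** Here $A=\ell^1(G)$. Choose a countably infinite subgroup $H$ and enumerate it. Put $K_1=\{e\}$ and $K_{n+1}=K_nK_n\cup\{h,h^{-1}\}$, where $h$ is the first element of $H$ outside $K_n$. These finite symmetric sets increase strictly to $H$. Therefore
$$
\ell(t)=\min\{n:t\in K_n\}
$$
maps $H$ onto the positive integers and has finite fibres. Moreover $\ell(h^{-1})=\ell(h)$ and
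$$
\ell(th)\le\max\{\ell(t),\ell(h)\}+1\le\ell(t)+\ell(h),
$$
so $|\ell(th)-\ell(t)|\le\ell(h)$. Define
$$
f(t)=\cos\big(\pi\sqrt{\ell(t)}\big)\quad(t\in H),\qquad f(t)=0\quad(t\notin H).
$$
For $t,h\in H$ we get $|f(th)-f(t)|\le\pi\ell(h)/\sqrt{\ell(t)}$. Hence $\delta_h\cdot f-f\in c_0(G)$ for every $h\in H$.

Let $I$ consist of those $a\in\ell^1(G)$ whose sum over each coset $sH$ is zero. It is a left ideal, because left translations permute these cosets. Choose a representative $r$ of each coset. Then
$$
P\delta_{rh}=\delta_{rh}-\delta_r\qquad(h\in H)
$$
defines a projection of norm at most $2$ onto $I$. Since $(P\delta_{rh})\cdot f=\delta_r\cdot(\delta_h\cdot f-f)$, we have $I\cdot f\subset c_0(G)$.

Take $u\in c_0(G)$ as in (∗). With $a=\delta_h-\delta_e$ we obtain
$$
f(h)-f(e)=u(h)-u(e)\qquad(h\in H).
$$
Thus $f|_H$ has a limit at infinity. But $f(h)=(-1)^k$ when $\ell(h)=k^2$, so $f|_H$ takes each of the values $\pm1$ infinitely often. This is a contradiction.

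**Case 2: $G$ is not discrete.** Fix a nonempty, relatively compact open set $U$, and normalize left Haar measure $m$ so that $m(U)=1$. The set $U$ is infinite, so points have measure zero. Take a sequence of distinct points $x_n\in U$ and a cluster point $x$, deleting $x$ from the sequence if it occurs. The elements $s_n=x^{-1}x_n$ are different from $e$ and cluster at $e$.

We choose points $t_n$ with compact neighbourhoods $C_n\subset U$ such that $m(C_n)\le5^{-n}$ and the sets
$$
C_1,\ s_1C_1,\ C_2,\ s_2C_2,\ \dots
$$
are pairwise disjoint. At step $n$, let $B$ be the compact set $\bigcup_{j<n}(C_j\cup s_jC_j)$. Since
$$
m(B\cup s_n^{-1}B)\le4\sum_{j<n}5^{-j}<1,
$$
there is $t_n\in U$ such that the two distinct points $t_n$ and $s_nt_n$ lie outside $B$. Any sufficiently small compact neighbourhood $C_n$ of $t_n$ will do.

Let $f$ be the indicator function of $\bigcup_nC_n$. Let $I=L^1(G)$, an ideal that is complemented in $A$ by the Lebesgue decomposition. For $a\in C_c(G)$, the function
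$$
(a\cdot f)(t)=\int f(s)\,a(t^{-1}s)\,dm(s)
$$
is continuous and compactly supported. As $C_c(G)$ is dense in $I$ and $\sup|a\cdot f|\le\|a\|_1$, it follows that $I\cdot f\subset C_0(G)$.

Take $u\in C_0(G)$ as in (∗). Then $u=f$ almost everywhere on each compact set. By continuity,
$$
u(t_n)=1,\qquad u(s_nt_n)=0\qquad\text{for all }n.
$$
Since $(s_n)$ clusters at $e$, this contradicts the uniform continuity of $u\in C_0(G)$.

This proves Theorem A. ∎

## 3. Proof of Theorem B

### Definitions

Let $A=(A_*)^*$ be a dual Banach algebra, so that multiplication is separately weak\* continuous. Module actions are required to be bounded, but need not be contractive or unital.

A *normal dual bimodule* is a Banach $A$-bimodule $E=(E_*)^*$ whose two actions are weak\* continuous in each variable separately. Its predual $E_*$ is then a submodule of $E^*$. The algebra $A$ is *Connes-amenable* if every weak\* continuous derivation $D$ from $A$ into a normal dual bimodule is inner, that is, of the form $Dc=c\cdot x-x\cdot c$.

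For a Banach bimodule $Y$, let $\sigma WC(Y)$ be the closed submodule of those $y$ for which $c\mapsto c\cdot y$ and $c\mapsto y\cdot c$ are weak\*-to-weak continuous. Give $A\hat\otimes A$ the actions $c\cdot(a\otimes b)=ca\otimes b$ and $(a\otimes b)\cdot c=a\otimes bc$. Put
$$
W=\sigma WC\big((A\hat\otimes A)^*\big),
$$
and let $j\colon A\hat\otimes A\to W^*$ be the canonical map. The next lemma records the formal observations behind Runde's definition of a diagonal.

**Lemma 2.** *The dual bimodule $W^*$ is normal. If $\pi\colon A\hat\otimes A\to F$ is a bounded bimodule map into a normal dual bimodule, then $\pi^*(F_*)\subset W$. Hence $\tilde\pi=(\pi^*|_{F_*})^*\colon W^*\to F$ is a weak\* continuous bimodule map with $\tilde\pi j=\pi$.*

*Proof.* For $y\in Y$ and $\eta\in Y^*$ we have $\langle y,c\cdot\eta\rangle=\langle y\cdot c,\eta\rangle$ and $\langle y,\eta\cdot c\rangle=\langle c\cdot y,\eta\rangle$. So $Y^*$ is normal exactly when $Y=\sigma WC(Y)$. This equality holds for $W$, whose weak topology is inherited from $(A\hat\otimes A)^*$. It holds for $F_*$ because $F$ is normal. The bimodule map $\pi^*|_{F_*}$ is bounded, hence weakly continuous, so it carries $F_*=\sigma WC(F_*)$ into $W$. ∎

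In particular, the multiplication map $\Delta\colon A\hat\otimes A\to A$ gives $\tilde\Delta\colon W^*\to A$. A *σWC-virtual diagonal* is an element $\mathrm M\in W^*$ such that
$$
c\cdot\mathrm M=\mathrm M\cdot c,\qquad c\,\tilde\Delta\mathrm M=c\qquad(c\in A).
$$

### A diagonal implies Connes-amenability

Let $\mathrm M$ be such a diagonal. Then $\tilde\Delta\mathrm M$ is a central right identity, so it is an identity $1$ of $A$.

Let $D\colon A\to E$ be a weak\* continuous derivation into a normal dual bimodule. On $F=A\oplus E=(A_*\oplus E_*)^*$ define
$$
c\cdot(a,x)=(ca,\ c\cdot x),\qquad (a,x)\cdot c=(ac,\ x\cdot c+a\cdot Dc).
$$
By the Leibniz rule, $F$ is a bimodule and
$$
\pi(a\otimes b)=(ab,\ a\cdot Db)
$$
defines a bounded bimodule map $A\hat\otimes A\to F$. Every term in the two actions is separately weak\* continuous, so $F$ is a normal dual bimodule and Lemma 2 applies.

The first coordinate of $\tilde\pi$ is $\tilde\Delta$, since $\pi^*(\psi,0)=\Delta^*\psi$ for $\psi\in A_*$. Thus $\tilde\pi(\mathrm M)=(1,x)$ for some $x\in E$. Comparing second coordinates in $c\cdot(1,x)=(1,x)\cdot c$ gives
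$$
1\cdot Dc=c\cdot x-x\cdot c .
$$
This finishes the proof if $E$ is unital.

In general, put $y=D1-1\cdot D1$, so that $c\cdot y=0$. The Leibniz rule gives $Dc-1\cdot Dc=(D1)\cdot c$. Multiplying on the left by $1$ shows that $1\cdot(D1)\cdot c=0$, so $Dc-1\cdot Dc=y\cdot c$. Therefore
$$
Dc=c\cdot(x-y)-(x-y)\cdot c .
$$

### Connes-amenability implies a diagonal

Give $A$ its usual left action and the zero right action. This is a normal dual bimodule, and the identity map is a weak\* continuous derivation into it. That derivation is inner, so $A$ has a right identity. By symmetry $A$ has a left identity, and hence an identity $1$.

Put $z=j(1\otimes1)$, so that $\tilde\Delta z=1$. The kernel of $\tilde\Delta$ is a weak\* closed submodule of $W^*$, hence a normal dual bimodule. The weak\* continuous derivation $c\mapsto c\cdot z-z\cdot c$ takes its values in this kernel. It therefore equals $c\mapsto c\cdot w-w\cdot c$ for some $w\in\ker\tilde\Delta$. Then $\mathrm M=z-w$ is a σWC-virtual diagonal. ∎

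## 4. Consequence for Helemskii's question

For completeness we derive the comparison of injectivity with normal virtual diagonals made in [9]. No novelty is claimed in this section.

Let $Z\subset(A\hat\otimes A)^*$ be the closed submodule of separately weak\* continuous bilinear forms. It contains $\Delta^*(A_*)$, so $\Delta$ induces a map $\Delta_\sigma\colon Z^*\to A$. A *normal virtual diagonal* is an element $\mathrm M\in Z^*$ with $c\cdot\mathrm M=\mathrm M\cdot c$ and $c\,\Delta_\sigma\mathrm M=c$ for all $c\in A$.

**Corollary** ([9, Proposition 2.1 and Theorem 2.5]). *A unital dual Banach algebra with injective predual bimodule has a normal virtual diagonal. The converse is false.*

*Proof.* Define $p\colon Z\to A_*$ by $(p\Phi)(a)=\Phi(a,1)$. Then $p\Delta^*\psi=\psi$ for $\psi\in A_*$. It follows that
$$
q(\Phi)=\rho_2\big((b,c)\mapsto p(b\cdot\Phi\cdot c)\big)
$$
defines a bounded bimodule map $Z\to A_*$ with $q\Delta^*\psi=\rho_2\iota_2\psi=\psi$. The element $\mathrm M=q^*(1)$ satisfies $c\cdot\mathrm M=q^*(c)=\mathrm M\cdot c$ and $\Delta_\sigma\mathrm M=1$.

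Now let $A=\ell^1(\mathbb Z)$ and $d_n=\frac1n\sum_{k=1}^n\delta_k\otimes\delta_{-k}$. Then $\|d_n\|=1$, $\Delta d_n=\delta_0$, and $\|\delta_i\cdot d_n-d_n\cdot\delta_i\|\le2|i|/n$. Any weak\* cluster point of $(d_n)$ in $Z^*$ is therefore a normal virtual diagonal. By Theorem A, the predual $c_0(\mathbb Z)$ is not injective. ∎

More generally, $M(G)$ is Connes-amenable and has a normal virtual diagonal whenever $G$ is amenable [7, 8]. So, as in [9], every infinite amenable locally compact group gives a counterexample. These two cited results are not used in any proof above.

## References

1. H. G. Dales and M. E. Polyakov, *Homological properties of modules over group algebras*, Proc. London Math. Soc. (3) **89** (2004), 390–426.
2. M. Daws, *Connes-amenability of bidual and weighted semigroup algebras*, Math. Scand. **99** (2006), 217–246.
3. A. Ya. Helemskii, *The Homology of Banach and Topological Algebras*, Kluwer, 1989.
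4. B. E. Johnson, *Approximate diagonals and cohomology of certain annihilator Banach algebras*, Amer. J. Math. **94** (1972), 685–698.
5. A. T.-M. Lau and V. Losert, *Complementation of certain subspaces of $L_\infty(G)$ of a locally compact group*, Pacific J. Math. **141** (1990), 295–310.
6. J. Roe, *Lectures on Coarse Geometry*, University Lecture Series 31, Amer. Math. Soc., 2003.
7. V. Runde, *Connes-amenability and normal, virtual diagonals for measure algebras, I*, J. London Math. Soc. (2) **67** (2003), 643–656.
8. V. Runde, *Connes-amenability and normal, virtual diagonals for measure algebras, II*, Bull. Austral. Math. Soc. **68** (2003), 325–328.
9. V. Runde, *Dual Banach algebras: Connes-amenability, normal, virtual diagonals, and injectivity of the predual bimodule*, Math. Scand. **95** (2004), 124–144; arXiv:math/0305431.
10. V. Runde and F. Uygul, *Connes-amenability of Fourier–Stieltjes algebras*, Bull. London Math. Soc. **47** (2015); arXiv:1409.2547.
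11. S. B. Tabaldyev, *Noninjectivity of the predual bimodule of the measure algebra for infinite discrete groups*, Math. Notes **73** (2003).
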